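\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corol}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\bu}{\mb{u}}
\newcommand{\bx}{\mb{x}}
\newcommand{\bA}{\mb{A}}
\newcommand{\bB}{\mb{B}}
\newcommand{\bE}{\mb{E}}
\newcommand{\bF}{\mb{F}}
\newcommand{\bG}{\mb{G}}
\newcommand{\bH}{\mb{H}}
\newcommand{\bI}{\mb{I}}
\newcommand{\bJ}{\mb{J}}
\newcommand{\bQ}{\mb{Q}}
\newcommand{\bX}{\mb{X}}
\newcommand{\bY}{\mb{Y}}
\newcommand{\Sg}{\bm{\Sigma}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\cB}{\mc{B}}
\newcommand{\cE}{\mc{E}}
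\newcommand{\cI}{\mc{I}}
\newcommand{\cK}{\mc{K}}
\newcommand{\cM}{\mc{M}}
\newcommand{\cN}{\mc{N}}
\newcommand{\cS}{\mc{S}}
\newcommand{\cU}{\mc{U}}
\newcommand{\Sc}{\bar{\mc{S}}}
\allowdisplaybreaks

\begin{document}

\title{The Uplink Capacity Region of Massive MIMO over Spatially Correlated Rayleigh Fading Channels to Within a Double-Logarithmic Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity region of the massive multiple-input multiple-output (MIMO) uplink over spatially correlated Rayleigh block fading channels, with no a priori channel state information, to within a gap that is double-logarithmic in the signal-to-noise ratio. The channel covariance matrices share their eigenvectors and have arbitrary eigenvalues. The number of terminals and the coherence length $T$ are arbitrary, and the gap is uniform in the number of antennas and in the power angle spectra. We show that Gaussian inputs with optimized temporal covariances and time sharing attain this gap, and that their rates are log-determinants of a conditional Fisher information matrix. For arrays that resolve the spectra, we give a simpler formula that also covers non-cooperating cells. We then obtain exact degrees of freedom (DoF) regions. If $T$ is at least twice the number of terminals on any beam, a terminal loses one symbol per block for each active terminal whose angular support contains its own, and nothing for partial overlaps. For non-nested angle of arrival intervals and every $T$, the terminals sharing a direction can attain up to $T-1$ DoF in total and no more, whereas pilot reuse among non-overlapping terminals attains at most $T/4$.
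\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} massive multiple-input multiple-output (MIMO) transmission, a base station (BS) with $M$ antennas serves $K$ user terminals (UTs) on the same time-frequency resource \cite{Marzetta10}. The channels change every $T$ symbols, so channel state information (CSI) is never free. With orthogonal training, each active UT takes one symbol of every block away from all UTs.

Spatial correlation lowers this cost. You, Gao, Xia, Ma, and Peng \cite{You15} showed that the covariance matrices seen by a large array have asymptotically common eigenvectors, with eigenvalues given by the power angle spectrum (PAS). On this basis they proposed pilot reuse (PR) within a cell, and proved that the estimation error is minimized when UTs sharing a pilot have non-overlapping angle of arrival (AoA) intervals. Their measure of success is the net spectral efficiency of a scheme that first trains and then sends data. The question behind it is how large the net spectral efficiency can be over \emph{all} schemes. This asks for the capacity region of a noncoherent multiple-access channel (MAC) with UT-dependent correlation.

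In this paper, we answer the question for the common-eigenvector model of \cite{You15}, for all $K$, $T$, $M$ and all PASs. The gap is of order $\log\log$ of the signal-to-noise ratio (SNR), with a constant that depends on $K$ and $T$ only (Theorem~\ref{th:main}). One formula thus covers large arrays, high SNR, unequal link strengths, and any joint scaling of them. For arrays that resolve the PASs, we derive a simpler formula which also applies to cells that do not cooperate (Theorem~\ref{th:box}). From it we obtain exact degrees of freedom (DoF) regions (Theorems~\ref{th:nest} and~\ref{th:int}). They show that the non-overlap condition is much stronger than necessary, and that imposing it can cost a factor close to four.

\emph{Related Works and Our Contributions:} Covariance-aided training and the resulting multiplexing gains were studied in \cite{Yin13,Adhikary13,You15,Nam15,Zhang21}, and \cite{Bjornson18} showed that linearly independent covariances give rates that are unbounded in $M$. Blind detection was shown in \cite{ZYZ17} to approach $K(1-1/T)$ DoF for random sparse supports, so the idea that differing supports can replace pilots is not new. The DoF of spatially sparse MIMO channels are also treated in \cite{Xiong26}. For identically distributed fading, the point-to-point DoF were found in \cite{Zheng02}. The sum DoF and sum-rate bounds of the MAC are in \cite{Fadel16,Devassy15}, and the two-user DoF region is in \cite{Ngo18}. For unequal link strengths, \cite{SD17} found the generalized DoF of point-to-point channels with a single antenna at one end and of the symmetric $2\times2$ channel, and noted that the converse does not readily extend to larger channels. See also \cite{SD18} for the interference channel and \cite{Lapidoth05} for networks with $T=1$. To our knowledge, no earlier work gives matching bounds on the whole region for arbitrary $K$, $T$ and link strengths, even at the level of DoF.

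Our rate formula is a non-asymptotic relative of the Clarke--Barron formula \cite{CB94}, which was applied to large arrays in \cite{YC25}. Conditional Fisher information is a classical notion \cite{HH80}. Jacobians and algebraic degree bounds were used for noncoherent lower bounds in \cite{Koliander14}. Our converse borrows the random sampling argument of \cite{Clarkson95}, in the spirit of semialgebraic regularity \cite{Alon05}, together with barycentric spanners \cite{AK08} and Yomdin's quantitative Sard principle \cite{YC04}.

\emph{Notations:} Logarithms are natural and $(a)^+=\max\{a,0\}$. The norm $\nm{\cdot}$ is Euclidean for vectors and Frobenius for matrices. ``Standard Gaussian'' means $\mc{CN}(\mb0,\bI)$. We write $\cK=\{1,\ldots,K\}$, $\Sc=\cK\setminus\cS$, and $R(\cS)=\sum_{k\in\cS}R_k$. The value of a quadratic form $\bJ$ at $\bd$ is $\bJ[\bd]$. The letter $c$ denotes a positive constant that depends only on $K$ and $T$ and may change from place to place, and ``bounded'' means at most $c$. For rate regions, $\mc R\subseteq_g\mc R'$ means that $((R_k-g)^+)_k\in\mc R'$ whenever $(R_k)_k\in\mc R$.

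\emph{Outline:} Section~\ref{sec:model} gives the channel model, and Section~\ref{sec:cap} the capacity region. Section~\ref{sec:box} treats resolved spectra and multiple cells. Section~\ref{sec:dof} derives the DoF regions, which are evaluated in Section~\ref{sec:num}. Section~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Massive MIMO Channel Model}\label{sec:model}

We consider the uplink (UL) from $K$ single-antenna UTs. The channel $\mb g_k\sim\mc{CN}(\mb0,\mb R_k)$ of UT $k$ is constant for $T$ symbols, and is independent across UTs and blocks.

\begin{ass}\label{as:beam}
There is a unitary $\mb V$ such that $\mb R_k=\mb V\operatorname{diag}\{r_{k1},\ldots,r_{kM}\}\mb V^H$ for all $k$.
\end{ass}

This is the large-array model of \cite[Lemma~1]{You15}, which we take as exact throughout. With $\mb V=\bI$ it also describes distributed antennas with arbitrary path losses. We call the columns of $\mb V$ beams. In one block, the signal received on beam $m$ is
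\begin{equation}
\mb y_m=\sum_{k=1}^K\sqrt{r_{km}}\,h_{km}\bx_k+\mb n_m\in\mathbb C^T,
\end{equation}
where the $h_{km}$ and $\mb n_m$ are independent and standard Gaussian. Transmit powers are absorbed in $r_{km}\ge0$, so that $\E\nm{\bx_k}^2\le T$ on average over a codeword. Let $\bX=[\bx_1,\ldots,\bx_K]$ and $\bY=[\mb y_1,\ldots,\mb y_M]$. Given $\bX$, the $\mb y_m$ are independent zero-mean Gaussian vectors with covariances
\begin{equation}
\Sg_m=\bI+\sum_{k=1}^Kr_{km}\bx_k\bx_k^H .
\end{equation}

The $r_{km}$ are known to all parties, and the $h_{km}$ to none. The messages are independent and there is no feedback. We denote the capacity region, in nats per channel use, by $\mc C$. Pilots are just particular inputs, so $\mc C$ accounts for all training overhead. We put
\begin{equation}
\Lambda=\max\Big\{16,\ \max_{k,m}r_{km}\Big\},\qquad \cK_m=\{k:r_{km}>0\}.
\end{equation}
Thus $\Lambda$ is essentially the largest SNR per beam, and $\cK_m$ is the set of UTs present on beam $m$.

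\section{UL Capacity Region}\label{sec:cap}

In this section, we define a rate function for Gaussian inputs, and then show that it also controls all other inputs.

\subsection{Conditional Fisher Information}

Let $\mc A$ be the set of tuples $\bA=(\bA_1,\ldots,\bA_K)$ of $T\times T$ matrices with $\nm{\bA_k}^2\le T$. Given $\bA$, write $\bx_k=\bA_k\bu_k$, and regard $\bu=(\bu_1,\ldots,\bu_K)$ as a vector in $\mathbb R^{2KT}$. Let $\Delta_{mt}(\bu)$ be the leading $t\times t$ minor of $\Sg_m$, with $\Delta_{m0}=1$. Given $\bu$ and the earlier entries of $\mb y_m$, the entry $y_{mt}$ is Gaussian with mean and variance
\begin{equation}
\mu_{mt}=[\Sg_m]_{t,<t}\big([\Sg_m]_{<t,<t}\big)^{-1}[\mb y_m]_{<t},\qquad
\sigma_{mt}^2=\Delta_{mt}/\Delta_{m,t-1}.
\end{equation}
With gradients taken in $\bu$ at fixed $\bY$, the conditional Fisher information is
\begin{equation}\label{eq:J}
\bJ=\sum_{m=1}^M\bJ_m,\qquad
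\bJ_m=\sum_{t=1}^T\left(\frac{2\operatorname{Re}\{\nabla\mu_{mt}(\nabla\mu_{mt})^H\}}{\sigma_{mt}^2}
+\frac{\nabla\sigma^2_{mt}(\nabla\sigma^2_{mt})^T}{\sigma_{mt}^4}\right).
\end{equation}
Let $\bJ_\cS$ be its principal submatrix for the UTs in $\cS$, and define
\begin{equation}
\varphi_\cS(\bA)=\tfrac12\,\E\log\det(\bI+\bJ_\cS),
\end{equation}
where $\bu$ is standard Gaussian and $\bY$ is the resulting output.

We also need to measure how degenerate a given input is, relative to this Gaussian input. Let $D_{mt}$ be the mean of $\Delta_{mt}$ for standard Gaussian $\bu$, and put
\begin{equation}
L(\bu)=\max\Big\{2,\ \nm\bu,\ \max_{m,t}\frac{D_{mt}}{\Delta_{mt}(\bu)}\Big\}.
\end{equation}

\subsection{Near-Optimality of Gaussian Inputs}

The first lemma says that a little side information makes any independent inputs non-degenerate for a suitable $\bA$.

\begin{lemma}\label{lm:gauss}
Let $\bx_1,\ldots,\bx_K$ be independent, with $p=1+\log(1+\E\nm\bX^2)<\infty$. There are a random variable $U$, jointly distributed with $\bX$, and a tuple $\bA(U)\in\mc A$ of invertible matrices such that, with $\bu_k=\bA_k^{-1}\bx_k$,
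\begin{equation}
I(\bX;U)\le c\,(p+\log\log\Lambda),\qquad \E\log L(\bu)\le c\,p .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

The next two lemmas evaluate the mutual information uniformly in $M$ and in the $r_{km}$.

\begin{lemma}\label{lm:up}
For every $\bA\in\mc A$, every $\cS\subseteq\cK$, and every distribution of $\bu$,
\begin{equation}
I(\bX_\cS;\bY|\bX_{\Sc})\le\varphi_\cS(\bA)+c\,\E\log L(\bu),
\end{equation}
provided that the $\bA_k$ are invertible or the $\bu_k$ are independent.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:up}.
\end{IEEEproof}

\begin{lemma}\label{lm:low}
For every $\bA\in\mc A$, every $\cS\subseteq\cK$, and standard Gaussian $\bu$,
\begin{equation}
\big|I(\bX_\cS;\bY|\bX_{\Sc})-\varphi_\cS(\bA)\big|\le c .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:low}.
\end{IEEEproof}

Together they give the main result.

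\begin{theorem}\label{th:main}
Let $\mc G$ be the closed convex hull of
\begin{equation}
\bigcup_{\bA\in\mc A}\big\{R\in\mathbb R_+^K:\ T\,R(\cS)\le\varphi_\cS(\bA)\ \text{for all }\cS\subseteq\cK\big\}.
\end{equation}
There is a constant $c=c(K,T)$ such that, for all $M$ and all $r_{km}\ge0$,
\begin{equation}
\mc G\subseteq_{c}\mc C\qquad\text{and}\qquad \mc C\subseteq_{c\log\log\Lambda}\mc G .
\end{equation}
The first inclusion is achieved by time sharing among independent Gaussian inputs $\bx_k\sim\mc{CN}(\mb0,\bA_k\bA_k^H)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Theorem~\ref{th:main} reduces the design of the UL to the choice of $K$ temporal covariance matrices $\bQ_k=\bA_k\bA_k^H$. A zero matrix silences a UT, and a scalar matrix performs power control. A dominant eigenvector acts as a superimposed pilot, which several UTs may share. No other signaling, with any receiver, gains more than the stated gap. In particular, if $r_{km}=\rho^{\gamma_{km}}$ with arbitrary exponents, then $\mc C$ and $\mc G$ have the same generalized DoF region as $\rho\to\infty$.

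\begin{remark}
The order $\log\log\Lambda$ cannot be reduced in general. For $K=M=T=1$ we have $\varphi_{\{1\}}\le\frac12\E\log(1+4/|u|^2)<\infty$, while the capacity is $\log\log\Lambda+O(1)$ \cite{LM03}.
\end{remark}

\section{Resolved Spectra and Multi-Cell Transmission}\label{sec:box}

We now let the decoder of UT $k$ observe only a set $\cM_k$ of beams. In a single cell, $\cM_k$ contains all beams. In a network of non-cooperating cells, it contains the beams of the serving BS, and $M$ counts the beams of all BSs. The capacity region of this interference network is still denoted by $\mc C$.

A large array samples the PASs finely, so that neighboring beams have similar power profiles. We express this as follows.

\begin{ass}\label{as:res}
There is a $\lambda\ge1$ such that, for every $k$ and $m\in\cM_k$, at least $\min\{T,|\cK_m|\}$ beams $m'\in\cM_k$, counting $m$ itself, satisfy $r_{jm}/\lambda\le r_{jm'}\le\lambda r_{jm}$ for all $j\in\cK$.
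\end{ass}

For uncorrelated fading with arbitrary path losses, this holds with $\lambda=1$ once each BS has $\min\{K,T\}$ antennas.

\begin{theorem}\label{th:box}
For independent $\bx_j\sim\mc{CN}(\mb0,\bQ_j)$, let
\begin{equation}\label{eq:psi}
\psi_k(\bQ)=\E\log\det\Big(\bI+\bQ_k\sum_{m\in\cM_k}r_{km}\Sg_m^{-1}\Big).
\end{equation}
Let $\mc G'$ be the closed convex hull of the boxes $\{R:0\le TR_k\le\psi_k(\bQ)\ \text{for all }k\}$, over all $\bQ_j\succeq\mb0$ with $\tr\bQ_j\le T$. Under Assumption~\ref{as:res},
\begin{equation}
\mc G'\subseteq_{c\log(2\lambda M)}\mc C\qquad\text{and}\qquad\mc C\subseteq_{c\log\log\Lambda}\mc G'.
\end{equation}
The first inclusion is achieved by decoders that do not use the codebooks of the other UTs.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:box}.
\end{IEEEproof}

Thus, for any number of cells and any link strengths, rate splitting and interference decoding gain at most $c\log(2\lambda M)+c\log\log\Lambda$ per UT.

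\section{The Exact Cost of Channel Acquisition}\label{sec:dof}

In this section, $M$ is fixed and $r_{km}=\rho\,\bar r_{km}$ with $\rho\to\infty$. The DoF region $\mc D$ is the limit of $\mc C/\log\rho$, and its existence is part of the statements below. Assumption~\ref{as:res} is in force. It now says only that each set $\cK_m$, $m\in\cM_k$, occurs on at least $\min\{T,|\cK_m|\}$ beams of $\cM_k$. The angular support of UT $k$ is $\cI_k=\{m\in\cM_k:\bar r_{km}>0\}$, which we assume to be nonempty.

\subsection{Arbitrary Angular Supports}

Let $\omega=\max_m|\cK_m|$, and let $\cN_k=\bigcap_{m\in\cI_k}\cK_m$ be the set of UTs, including $k$, that are present on the whole support of UT $k$.

\begin{theorem}\label{th:nest}
If $T\ge2\omega$, then $\mc D$ consists of the nonnegative vectors dominated by a convex combination of the points $d^{\cS}$, $\cS\subseteq\cK$, where
\begin{equation}
d_k^{\cS}=1-\frac{|\cS\cap\cN_k|}{T}\quad\text{for }k\in\cS,\qquad d_k^{\cS}=0\quad\text{for }k\notin\cS .
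\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:nest}.
\end{IEEEproof}

Here $K$ may be much larger than $T$. On-off scheduling is optimal, and only containment of supports has a cost. In particular, in a single cell with $T\ge2\omega$, all UTs simultaneously attain the single-user value $1-1/T$ if and only if no UT's support is contained in that of another.

\subsection{AoA Intervals}

For AoA intervals we can remove the condition on $T$. Consider a single cell with $\cI_k=\{a_k,a_k+1,\ldots,b_k\}$, where
\begin{equation}\label{eq:int}
a_1<\cdots<a_K,\qquad b_1<\cdots<b_K,\qquad a_j\ne b_k+1\ \text{ for all }j,k.
\end{equation}
Suppose that the PASs are positive exactly on angle intervals that are non-nested and have distinct endpoints, as for equal angular spreads in general position. Then \eqref{eq:int} and Assumption~\ref{as:res} hold for all sufficiently large arrays.

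\begin{theorem}\label{th:int}
Under \eqref{eq:int}, for all $K$ and $T$,
\begin{equation}\label{eq:intreg}
\mc D=\Big\{d:\ 0\le d_k\le1-\frac1T\ \text{ for all }k,\quad\sum_{k\in\cK_m}d_k\le T-1\ \text{ for all }m\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:int}.
\end{IEEEproof}

Each direction can therefore carry $T$ UTs at their single-user DoF. We compare this with the PR scheme of \cite{You15}. There, the active UTs send one of $\tau$ orthogonal pilots and then data, all at a common power, and the error of the minimum mean square error channel estimate is treated as noise.

\begin{corol}\label{co:pr}
Under \eqref{eq:int}, every PR pattern has $\sum_{k\in\cK_m}d_k\le\min\{|\cK_m|,2\tau\}(1-\tau/T)\le T/2$. If UTs sharing a pilot have disjoint supports, then $2\tau$ can be replaced by $\tau$, and $T/2$ by $T/4$.
\end{corol}
\begin{IEEEproof}
Each UT has at most $1-\tau/T$ DoF, which gives the second claim. On a beam with more than $\tau$ active UTs, two of them share a pilot, so the estimation error has power of order $\rho$. A UT whose support has only such beams has a bounded rate. Call the other beams good. Every UT of $\cK_m$ whose support has a good beam $m'\le m$ covers the largest good beam not exceeding $m$. Hence at most $\tau$ active UTs of $\cK_m$ are of this kind. The same holds for $m'\ge m$.
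\end{IEEEproof}

\section{Numerical Results}\label{sec:num}

Table~\ref{tab} evaluates Theorem~\ref{th:int} and Corollary~\ref{co:pr} for $T=20$ and $K$ UTs whose intervals satisfy \eqref{eq:int} and have a beam in common. The entries are computed from the formulas and involve no simulation. Once $K\ge T$, the optimum is at least $2(1-1/T)$ times the DoF of any PR pattern, and at least $4(1-1/T)$ times that of a pattern obeying the non-overlap condition.

\begin{table}[h]
\centering
\caption{Sum DoF of $K$ mutually overlapping UTs for $T=20$}\label{tab}
\begin{tabular}{lcccc}
\toprule
 & $K=5$ & $K=10$ & $K=20$ & $K=40$\\
\midrule
PR with the non-overlap condition (upper bound) & 3.75 & 5 & 5 & 5\\
PR with any pattern (upper bound) & 4.25 & 7.5 & 10 & 10\\
Optimum over all schemes (exact) & 4.75 & 9.5 & 19 & 19\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}

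We determined the capacity region of the noncoherent massive MIMO UL with common covariance eigenvectors to within $c(K,T)\log\log\Lambda$, uniformly in the array size and the PASs. We extended the characterization to non-cooperating cells with resolved spectra, and obtained exact DoF regions that identify the unavoidable cost of channel acquisition.

The constant $c(K,T)$ was not optimized and is large, so the results are scaling laws rather than numerical bounds at moderate SNR. The explicit DoF regions use exact zeros of the PASs, while spectra with tails are covered by Theorems~\ref{th:main} and~\ref{th:box}. We have not treated non-commuting covariance matrices or the downlink.

\appendices

\section{Preliminaries}\label{app:pre}

Polynomials are taken in the real and imaginary parts of their arguments. A semialgebraic set or map has bounded complexity if it is described by boundedly many polynomials of bounded degree in boundedly many variables. The coefficients are unrestricted. We use three standard facts.

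\begin{itemize}
\item[(F1)] If $f$ is a polynomial map of bounded degree between spaces of bounded dimension, then $\nm{f(\mb z)}+\nm{\nabla f(\mb z)}\le c(1+\nm{\mb z})^c\,\E\nm f$, where the mean is over a standard Gaussian argument. This is the equivalence of norms in finite dimension.
\item[(F2)] If $f\ge0$ is a nonzero polynomial of degree at most $d$ in any number of standard Gaussian variables, then $\Pr\{f\le\epsilon\,\E f\}\le C d\epsilon^{1/d}$ with an absolute constant $C$ \cite[Theorem~8]{CW01}. Hence $\E\log^+(\E f/f)\le c$ for bounded $d$.
\item[(F3)] A semialgebraic set of bounded complexity and dimension at most $b$ has $b$-dimensional Hausdorff measure at most $cR^b$ in any ball of radius $R$ \cite[Ch.~5]{YC04}. Quantifier elimination preserves bounded complexity, and semialgebraic maps are $C^1$ outside a null set \cite{BCR98}.
\end{itemize}

The following is a form of the quantitative Sard principle.

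\begin{lemma}\label{lm:vol}
Let $\Psi:\mathbb R^a\to\mathbb R^b$ be $C^1$ and semialgebraic of bounded complexity. The image of $\{\mb z:\nm{\mb z}\le R,\ \det(D\Psi\,D\Psi^T)\le\theta^2\}$ has volume at most $cR^b\theta$.
\end{lemma}
\begin{IEEEproof}
The set is compact. Let $s(\mb y)$ be its lexicographically least point that maps to $\mb y$. The map $s$ is injective and semialgebraic of bounded complexity. Almost everywhere on the image, $D\Psi\,Ds=\bI$. The Cauchy--Binet and Cauchy--Schwarz inequalities then give $1\le\theta\det(Ds^TDs)^{1/2}$. Integrate over the image, and apply the area formula and (F3) to the range of $s$.
\end{IEEEproof}

Next fix $\bA$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:cb}
\Delta_{mt}=1+\sum_f\gamma_{mtf}\,|f(\bX)|^2,\qquad0\le\gamma_{mtf}\le\Lambda^K,
\end{equation}
where $f$ runs over the boundedly many minors of $\bX$. Hence $D_{mt}/\Delta_{mt}\le\max\{1,\max_f\E|f|^2/|f|^2\}$, where minors that vanish identically in $\bu$ are omitted. By (F2),
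\begin{equation}\label{eq:EL}
\E\log L(\bu)\le c\qquad\text{for standard Gaussian }\bu.
\end{equation}
For $L\ge2$, let $\cU_L=\{\bu:L(\bu)\le L\}$. By (F1),
\begin{equation}\label{eq:reg}
L^{-1}\le\Delta_{mt}/D_{mt}\le L^c,\qquad\nm{\nabla\Delta_{mt}}/D_{mt}\le L^c\qquad\text{on }\cU_L .
\end{equation}

Write $\mb y_m=\bB_m\bxi_m$, where $\bB_m=[\sqrt{r_{1m}}\bx_1,\ldots,\sqrt{r_{Km}}\bx_K,\bI]$ and $\bxi_m$ collects the fading and the noise. Factor $\bB_m=\bF_m\mb O_m$, where $\bF_m$ is the lower triangular Cholesky factor of $\Sg_m$ and $\mb O_m$ has orthonormal rows. The diagonal entries of $\bF_m$ are the $\sigma_{mt}$. The innovation $\bze_m=\bF_m^{-1}\mb y_m=\mb O_m\bxi_m$ is standard Gaussian and independent of $\bu$.

A dot denotes the derivative in $\bu$ along a direction $\bd$. Let $\bE_m=\bF_m^{-1}\dot\bF_m$. It is lower triangular with real diagonal, and we denote its strictly lower part by $\bE_m^\circ$. At fixed $\mb y_m$ we have $\dot\bze_m=-\bE_m\bze_m$. Since $\zeta_{mt}=(y_{mt}-\mu_{mt})/\sigma_{mt}$, this gives $\dot\mu_{mt}/\sigma_{mt}=[\bE_m^\circ\bze_m]_t$. Therefore
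\begin{equation}
\bJ_m[\bd]=2\nm{\bE_m^\circ\bze_m}^2+4\sum_t[\bE_m]_{tt}^2 .
\end{equation}
With $\bH_m=\E\{\bJ_m|\bu\}$, it follows that
\begin{equation}\label{eq:EH}
\bH_m[\bd]=\nm{\bE_m+\bE_m^H}^2\ge2\nm{\bE_m}^2,\qquad\nm{\bE_m\bze_m}^2\le(1+\nm{\bze_m}^2)\,\bJ_m[\bd].
\end{equation}

\begin{lemma}\label{lm:har}
For $\bu\in\cU_L$, we have $\E\{\det(\bI+\bJ_\cS)\,|\,\bu\}\le L^ce^{2\varphi_\cS(\bA)}$.
\end{lemma}
\begin{IEEEproof}
Put $\bar\Delta_{mt}=\Delta_{mt}/D_{mt}$. Multiply the two terms in \eqref{eq:J} by $\bar\Delta_{m,t-1}^3\bar\Delta_{mt}$ and $\bar\Delta_{m,t-1}^2\bar\Delta_{mt}^2$, respectively. This clears all denominators. Substitute $\mb y_m=\bB_m\bxi_m$, and call the resulting sum $\tilde\bJ$. Then $P=\det(\bI+\tilde\bJ_\cS)$ is a positive polynomial of bounded degree in $(\bu,\bxi_1,\ldots,\bxi_M)$. By \eqref{eq:reg}, it is within a factor $L(\bu)^c$ of $\det(\bI+\bJ_\cS)$.

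By (F1), $\E\{P|\bu\}\le L^c\,\E P$ on $\cU_L$. By (F2) and \eqref{eq:EL}, $\log\E P\le\E\log P+c\le2\varphi_\cS+c$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lm:gauss}}\label{app:gauss}

Put $\epsilon=\Lambda^{-K}$ and $n=\lceil\log(1/\epsilon)\rceil$. We treat $k=1,\ldots,K$ in turn. Step $k$ produces $U_k$ and $\bA_k$ from $\bx_k$ and fresh randomness. We then put $\tilde\bx_k=\bA_k\mb w_k$ with a fresh standard Gaussian $\mb w_k$. Let $\bX^{(k)}=[\tilde\bx_1,\ldots,\tilde\bx_k,\bx_{k+1},\ldots,\bx_K]$ and $U=(U_1,\ldots,U_K)$.

\emph{Construction.} Let $Z_0$ consist of the columns of $\bX^{(k-1)}$ other than column $k$. It is independent of $\bx_k$. Draw fresh independent samples $Z_1,\ldots,Z_n$ from the law of $Z_0$.

A minor that involves column $k$ is a linear form $\mb a^T\bx$ in that column, where $\mb a$ is determined by the other columns. For each $Z_i$ and each such minor, take the scaled form $\mb a^T/b$. Here $b$ is the least number $2^j\epsilon$, with integer $j\ge0$, such that $b\ge|\mb a^T\bx_k|$. Take also the $T$ coordinate forms divided by $b_0$, the least number $2^j$, $j\ge0$, such that $b_0\ge\nm{\bx_k}$.

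Among the scaled coordinate forms and the scaled forms of $Z_1,\ldots,Z_n$, select $T$ with the largest absolute determinant. Let $\bG$ be the invertible matrix with these rows, and put
\begin{equation}
\bA_k=\bG^{-1}/(\sqrt T\,b_0).
\end{equation}
Let $U_k$ consist of $Z_1,\ldots,Z_n$ and a label that lists the selected forms, their scales $b$, and $b_0$.

By Cramer's rule, every candidate form is a combination of the rows of $\bG$ with coefficients of modulus at most one. For the coordinate forms, this says that the entries of $\bG^{-1}$ have modulus at most $b_0$. Hence $\nm{\bA_k}^2\le T$. The entries of $\bG\bx_k$ have modulus at most one, so $\nm{\bu_k}\le Tb_0$ and $\E\log^+\nm{\bu}\le cp$.

\emph{Information cost.} The samples are independent of $\bX$, so $I(\bX;U)$ is at most the entropy of the labels. There are at most $(cn)^T$ selections in each step. By Hadamard's inequality, $\E\log(1+|f(\bX^{(k)})|)\le cp$ for all $k$ and all minors $f$. Each selected exponent $j$ is at most the sum of the exponents of all candidates, so its mean is at most $cn^2p$. A nonnegative integer variable with mean $\bar\jmath$ has entropy at most $1+\log(1+\bar\jmath)$. Thus $I(\bX;U)\le c(p+\log n)\le c(p+\log\log\Lambda)$.

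\emph{Non-degeneracy.} Add the scaled forms of $Z_0$ to the candidates. Call $Z_i$ essential if deleting its forms lowers the largest absolute determinant. At most $T$ of $Z_0,\ldots,Z_n$ are essential. They are independent and identically distributed given $\bx_k$, so $Z_0$ is essential with probability at most $T/(n+1)$.

If $Z_0$ is not essential, then $\bG$ is also a maximizer for the enlarged list, and Cramer's rule applies to the forms of $Z_0$. For every minor $f$ that involves column $k$, we then have
\begin{equation}
|f(\bX^{(k)})|\le b\nm{\mb w_k}\le2\big(|f(\bX^{(k-1)})|+\epsilon\big)\nm{\mb w_k}.
\end{equation}
The other minors do not change in step $k$. Consequently,
\begin{equation}
\E\log^+\frac{|f(\bX^{(k)})|+\epsilon}{|f(\bX^{(k-1)})|+\epsilon}
\le\E\log(1+2\nm{\mb w_k})+\frac{T\log(1/\epsilon)}{n+1}+\E\log\big(1+|f(\bX^{(k)})|\big)\le cp .
\end{equation}
Sum over $k$. Given $(\bX,U)$, the matrix $\bX^{(K)}$ is the Gaussian input defined by $\bA(U)$. Applying (F2) conditionally gives
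\begin{equation}
\E\log^+\frac{\E\{|f(\bX^{(K)})|^2\,|\,U\}}{|f(\bX)|^2+\epsilon^2}\le cp .
\end{equation}
Let $\kappa$ be the maximum of one and these boundedly many ratios. Since $\gamma_{mtf}\epsilon^2\le1$, \eqref{eq:cb} gives $D_{mt}\le c\kappa\Delta_{mt}$ for all $m$ and $t$. Hence $\E\log L(\bu)\le cp$.

\section{Proof of Lemma~\ref{lm:up}}\label{app:up}

Under either hypothesis, the mutual information equals $I(\bu_\cS;\bY|\bu_{\Sc})$. The positive integer $\ell=\lceil\log_2L(\bu)\rceil$ has entropy at most $(\log 2)\,\E\ell$. We condition on $\ell$ and on $\bu_{\Sc}$. It then suffices to prove
\begin{equation}\label{eq:goal}
I(\bu;\bY)\le\varphi_\cS+c\log L
\end{equation}
when $\bu_{\Sc}$ is fixed and $\bu\in\cU_L$ almost surely. In this appendix all quadratic forms are restricted to the $n=2T|\cS|$ coordinates of $\bu_\cS$.

\emph{Step 1: Selection of boundedly many beams.} The symmetrized divergence between the laws of $\mb y_m$ at $\bu$ and at $\bu'$ is
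\begin{equation}\label{eq:eta}
\eta_m(\bu,\bu')=\tr\big(\Sg_m^{-1}\Sg_m'+\Sg_m'^{-1}\Sg_m\big)-2T=\nm{\bG_m-\bG_m^{-H}}^2,\qquad\bG_m=\bF_m^{-1}\bF_m',
\end{equation}
where a prime denotes evaluation at $\bu'$. By \eqref{eq:EH}, $\eta_m(\bu,\bu+s\bd)=s^2\bH_m[\bd]+o(s^2)$. The functions $q_m=\eta_m\Delta_{mT}\Delta'_{mT}/D_{mT}^2$ are nonnegative polynomials in $(\bu,\bu')$ of bounded degree. They therefore span a space of bounded dimension.

Let $\cB_1$ index a basis of this span, chosen among the $q_m$ with the largest absolute determinant. By Cramer's rule and nonnegativity, $q_m\le\sum_{j\in\cB_1}q_j$ for all $m$. Remove these beams and repeat, obtaining disjoint groups $\cB_1,\ldots,\cB_n$. Let $\cB$ be their union, which has bounded size, and let $\cE$ be the set of remaining beams. By Carath\'eodory's theorem,
\begin{equation}\label{eq:car}
\sum_{m\in\cE}q_m=\sum_{m\in\mc P}\gamma_mq_m
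\end{equation}
for a set $\mc P\subseteq\cE$ of bounded size and weights $\gamma_m\ge0$. Letting $\bu'\to\bu$ and using \eqref{eq:reg}, we get on $\cU_L$
\begin{equation}\label{eq:dom}
\bH_m\preceq L^c\sum_{j\in\cB_i}\bH_j\quad(m\in\cE,\ i\le n),\qquad
\sum_{m\in\mc P}(1+\gamma_m)\bH_m\preceq L^c\sum_{m\in\cE}\bH_m .
\end{equation}

\emph{Step 2: Replacement of the remaining beams.} Put $w_m=L^{c_0}(1+\gamma_m)$ with a sufficiently large constant $c_0\ge2$. Give the receiver $\mb W=(\mb W_m)_{m\in\mc P}$, where
\begin{equation}
\mb W_m=\bF_m(\bu)\big(\bI+\mb Z_m/\sqrt{w_m}\big).
\end{equation}
The $\mb Z_m$ are independent of each other and of everything else, and are uniform on the unit ball of lower triangular matrices with real diagonal.

Let $\bu'$ be a conditionally independent copy of $\bu$ given $(\bY_\cB,\mb W)$. Both points are consistent with $\mb W$. For $m\in\mc P$, the matrices $\bG_m$ and $\bG_m^{-1}$ in \eqref{eq:eta} are thus within $c/\sqrt{w_m}$ of $\bI$, so $\eta_m\le c/w_m$. By \eqref{eq:reg} and \eqref{eq:car},
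\[
\sum_{m\in\cE}\eta_m\le L^c\sum_{m\in\mc P}\gamma_m\eta_m\le1
\]
once $c_0$ is large enough. Given $\bu$, the output $\bY_\cE$ is independent of $(\bY_\cB,\mb W)$. Convexity of the divergence gives $I(\bu;\bY_\cE|\bY_\cB,\mb W)\le\E\sum_{\cE}\eta_m(\bu,\bu')\le1$. Hence
\begin{equation}\label{eq:red}
I(\bu;\bY)\le I(\bu;\bY_\cB,\mb W)+1 .
\end{equation}

\emph{Step 3: A determinant inequality.} We claim that, at each fixed $\bu\in\cU_L$,
\begin{equation}\label{eq:mix}
\E\det\Big(\bI+\sum_{m\in\cB}\bJ_m+\sum_{m\in\cE}\bH_m\Big)\le L^c\,\E\det\Big(\bI+\sum_{m=1}^M\bJ_m\Big).
\end{equation}
Let $\mathsf D$ be the mixed discriminant, that is, the symmetric multilinear form with $\mathsf D(\bH,\ldots,\bH)=\det\bH$. It is nonnegative on positive semidefinite matrices, and hence monotone in each argument. Put $\bJ_0=\bI$. The expectation on the right is the sum of the nonnegative terms $\E\,\mathsf D(\bJ_{m_1},\ldots,\bJ_{m_n})$ over all tuples in $\{0,\ldots,M\}^n$. The left side has the same expansion with $\bH_m$ in place of $\bJ_m$ for $m\in\cE$.

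Consider one tuple on the left. Keep the first occurrence of each index from $\cE$. To each later occurrence assign its own group $\cB_i$ that contains no index of the tuple. This is possible because there are $n$ groups. Bound that occurrence by the first inequality in \eqref{eq:dom}, and expand.

In every resulting term, the index of each matrix $\bH_j$ occurs only once. The $\bJ_j$ are independent given $\bu$, so the term equals the right-hand term of the new tuple. The new tuple contains every index of the old one, so it arises from at most $n^n$ old tuples. This proves \eqref{eq:mix}.

\emph{Step 4: The entropy of the reduced output.} Put $\mb z=(\bze_\cB,(\mb Z_m)_{m\in\mc P})$ and write $(\bY_\cB,\mb W)=\Psi(\bu_\cS,\mb z)$. The map $\Psi$ is smooth and semialgebraic of bounded complexity. It is affine and invertible in $\mb z$. The determinant $\kappa(\bu)$ of $\partial_{\mb z}\Psi$ is a constant times a product of boundedly many factors $\sigma_{mt}(\bu)$. By \eqref{eq:reg}, its extreme values on $\cU_L$ satisfy $\kappa_{\max}\le L^c\kappa_{\min}$. Also,
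\begin{equation}\label{eq:hc}
h(\bY_\cB,\mb W|\bu)=\E\log\kappa(\bu)+h(\mb z)\ge\log\kappa_{\min}-c .
\end{equation}

With $\mb K=(\partial_{\mb z}\Psi)^{-1}\partial_{\bu_\cS}\Psi$, we have $\det(D\Psi\,D\Psi^T)=\kappa^2\det(\bI+\mb K^T\mb K)$ and
\begin{equation}
\nm{\mb K\bd}^2=\sum_{m\in\cB}\nm{\bE_m\bze_m}^2+\sum_{m\in\mc P}w_m\nm{\bE_m(\bI+\mb Z_m/\sqrt{w_m})}^2 .
\end{equation}
Let $\bu\in\cU_L$ and $\nm{\mb z}\le N$, where $N\ge1$. By \eqref{eq:EH} and \eqref{eq:dom},
\[
\det(\bI+\mb K^T\mb K)\le(LN)^c\det\Big(\bI+\sum_{\cB}\bJ_m+\sum_{\cE}\bH_m\Big).
\]
At fixed $\bu$, the last determinant is a positive polynomial of bounded degree in $\bze_\cB$. By (F1) it is at most $cN^c$ times its mean. By \eqref{eq:mix} and Lemma~\ref{lm:har}, this mean is at most $L^ce^{2\varphi_\cS}$. Lemma~\ref{lm:vol} now shows that the image of all these points $(\bu_\cS,\mb z)$ has volume at most $(LN)^c\kappa_{\max}e^{\varphi_\cS}$.

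The integer $N=\lfloor\nm{\mb z}\rfloor+1$ has bounded mean and entropy. Conditioning on it gives
\[
h(\bY_\cB,\mb W)\le\log\kappa_{\max}+\varphi_\cS+c\log L .
\]
Together with \eqref{eq:red} and \eqref{eq:hc}, this proves \eqref{eq:goal}.

\section{Proof of Lemma~\ref{lm:low}}\label{app:low}

The upper bound follows from Lemma~\ref{lm:up} and \eqref{eq:EL}. For the lower bound, we construct a test density for $\bu_\cS$ given $(\bY,\bu_{\Sc})$.

\emph{Step 1: Projections of bounded rank.} Fix $\bY$, put $s_{mt}^2=D_{mt}/D_{m,t-1}$, and define the $M$-vectors
\begin{equation}
\mb a_t(\bu)=(\mu_{mt}/s_{mt})_m,\qquad\mb b_t(\bu)=(\sigma_{mt}^2/s_{mt}^2)_m,\qquad\mb e_t(\bu)=(y_{mt}/s_{mt})_m-\mb a_t(\bu).
\end{equation}
Let $\mb f$ be $\mb a_t$ or $\mb b_t$. Its $m$th entry is a polynomial of bounded degree divided by $\bar\Delta_{m,t-1}=\Delta_{m,t-1}/D_{m,t-1}$. Hence the vector $\mb p(\bu,\bu')$ with entries
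\begin{equation}\label{eq:p}
p_m=\bar\Delta_{m,t-1}(\bu)\,\bar\Delta_{m,t-1}(\bu')\,\big(f_m(\bu)-f_m(\bu')\big)
\end{equation}
is a polynomial of bounded degree, and its values span a space of bounded dimension. Let $\bm\Pi$ be the orthogonal projector onto that space.

For $\bu,\bu'\in\cU_L$, \eqref{eq:reg} gives $\langle\mb p,\mb f-\mb f'\rangle\ge L^{-2}\nm{\mb f-\mb f'}^2$ and $\nm{\mb p}\le L^c\nm{\mb f-\mb f'}$. Since $\bm\Pi\mb p=\mb p$,
\begin{equation}\label{eq:proj}
\nm{\mb f-\mb f'}\le L^c\nm{\bm\Pi(\mb f-\mb f')}.
\end{equation}
Denote the projectors for $\mb a_t$ and $\mb b_t$ by $\bm\Pi^a_t$ and $\bm\Pi^b_t$. The first depends only on outputs before time $t$, and the second is deterministic.

\emph{Step 2: Confidence sets.} Let $\mc T_L$ be the set of $\bu\in\cU_L$, with the given $\bu_{\Sc}$, such that for all $t$
\begin{equation}\label{eq:typ}
\nm{\bm\Pi_t^a\mb e_t}\le L,\qquad\nm{\bm\Pi_t^b(|\mb e_t|^2-\mb b_t)}\le L,\qquad\nm{\mb v\odot\mb e_t}\le L .
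\end{equation}
Here $|\cdot|^2$ and the product $\odot$ act entrywise, and $\mb v$ runs over a fixed orthonormal basis of the range of $\bm\Pi_t^b$.

Condition on the transmitted $\bu$ and on the outputs before time $t$. The entries of $\mb e_t(\bu)$ are then independent zero-mean Gaussians. Their variances are the entries of $\mb b_t(\bu)$, which are at most $L(\bu)^c$. The ranks of the projectors are bounded, so each norm in \eqref{eq:typ} has conditional second moment at most $L(\bu)^c$. Let $j^*$ be the least $j\ge1$ with $\bu\in\mc T_{2^j}$. By Jensen's inequality and \eqref{eq:EL}, $\E j^*\le c$.

Now let $\bu,\bu'\in\mc T_L$. The first condition and \eqref{eq:proj} give $\nm{\mb a_t-\mb a_t'}\le L^c$. The third condition and the Cauchy--Schwarz inequality give
\[
\big|\langle\mb v,|\mb e_t|^2-|\mb e_t'|^2\rangle\big|\le2L\nm{\mb a_t-\mb a_t'}.
\]
The second condition and \eqref{eq:proj} then give $\nm{\mb b_t-\mb b_t'}\le L^c$.

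\emph{Step 3: The test density.} If $\mc T_L$ is nonempty, fix $\bu'\in\mc T_L$. Stack the $2T$ vectors \eqref{eq:p} into a polynomial map $\mb P(\bu_\cS)$. It takes values in a space of bounded dimension, and $\nm{\mb P}\le L^c$ on $\mc T_L$. Differentiating \eqref{eq:p} and using \eqref{eq:reg}, we get on $\mc T_L$
\[
\bJ_\cS[\bd]\le L^c\sum_t\big(\nm{\dot{\mb a}_t}^2+\nm{\dot{\mb b}_t}^2\big)\le L^c\big(\nm{\dot{\mb P}}^2+\nm\bd^2\big).
\]
The graph of $\mb P$ over $\mc T_L$ lies in a ball of radius $L^c$. By the area formula and (F3),
\begin{equation}
\int_{\mc T_L}\sqrt{\det(\bI+\bJ_\cS)}\,d\bu_\cS\le L^c\int_{\mc T_L}\sqrt{\det(\bI+D\mb P^TD\mb P)}\,d\bu_\cS\le L^{c_1}
\end{equation}
for a constant $c_1=c_1(K,T)$. Hence
\[
q(\bu_\cS|\bY,\bu_{\Sc})=\sqrt{\det(\bI+\bJ_\cS)}\ \sum_{j\ge1}2^{-(c_1+1)j}\,\mb1\{\bu\in\mc T_{2^j}\}
\]
has integral at most one. It follows that $h(\bu_\cS|\bY,\bu_{\Sc})\le-\E\log q\le-\varphi_\cS+c\,\E j^*$. Since $h(\bu_\cS)\ge0$, the lemma is proved.

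\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Let $I_\cS(\bA)$ be the mutual information in Lemma~\ref{lm:low}. As a function of $\cS$ it is monotone and submodular. The polymatroid $\mc R(\bA)=\{R\ge0:TR(\cS)\le I_\cS(\bA)\text{ for all }\cS\}$ is achievable by the MAC coding theorem.

We use the following observation. Suppose that $f\ge0$ is monotone and that $R(\cS)\le f(\cS)+g$ for all $\cS$. Applying this to the UTs of $\cS$ with $R_k>g+g'$ shows that, for $g,g'\ge0$,
\begin{equation}\label{eq:shift}
\sum_{k\in\cS}(R_k-g-g')^+\le(f(\cS)-g')^+ .
\end{equation}
By Lemma~\ref{lm:low} and \eqref{eq:shift}, $\mc R(\bA)$ and the polytope defined by $\varphi_\cS(\bA)$ contain each other up to a bounded gap. With time sharing, this gives $\mc G\subseteq_c\mc C$.

For the converse, Fano's inequality bounds $TR(\cS)$, up to a vanishing term, by the average of $I(\bX_\cS;\bY|\bX_{\Sc})$ over the blocks of a code. In each block the inputs are independent. The average of the corresponding values of $p$ is bounded, by Jensen's inequality. Apply Lemma~\ref{lm:gauss} in each block, with $U$ generated independently of the fading and noise. By Lemmas~\ref{lm:up} and~\ref{lm:low},
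\begin{equation}\label{eq:conv}
I(\bX_\cS;\bY|\bX_{\Sc})\le I(\bX;U)+I(\bX_\cS;\bY|\bX_{\Sc},U)\le\E I_\cS(\bA(U))+c(p+\log\log\Lambda).
\end{equation}
Thus a single distribution on $\mc A$ satisfies $TR(\cS)\le\E I_\cS(\bA)+c\log\log\Lambda$ for all $\cS$.

By \eqref{eq:shift}, the vector $((R_k-c\log\log\Lambda)^+)_k$ lies in the polymatroid with rank function $\E I_\cS(\bA)/T$. The vertices of a polymatroid are linear in its rank function \cite{Schrijver03}, so this polymatroid lies in the closed convex hull of the $\mc R(\bA)$. This gives $\mc C\subseteq_{c\log\log\Lambda}\mc G$.

\section{Proof of Theorem~\ref{th:box}}\label{app:box}

Fix $k$, and keep only the beams of $\cM_k$ in $\bY$, $\bJ$ and $\varphi_\cS$. Put
\begin{equation}
\mb z_{jm}=\sqrt{r_{jm}}\,\bF_m^{-1}\bA_j\bd_j,\qquad\mb N[\bd]=\sum_{m\in\cM_k}\sum_j\nm{\mb z_{jm}}^2=\sum_{m\in\cM_k}\nm{\bF_m^{-1}\dot\bB_m}^2 .
\end{equation}
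The form $\mb N$ is Hermitian and block diagonal across UTs. Hence $\frac12\E\log\det(\bI+\mb N_\cS)=\sum_{j\in\cS}\psi_j'$, where $\psi_j'$ is \eqref{eq:psi} for UT $j$ with the beam set $\cM_k$. Note that $\psi_k'=\psi_k$.

\emph{Converse.} The matrix $\bE_m+\bE_m^H=\bF_m^{-1}\dot\Sg_m\bF_m^{-H}$ is the sum of $\bF_m^{-1}\dot\bB_m\mb O_m^H$ and its adjoint. So $\sum_m\bH_m\preceq4\mb N$, and concavity of $\log\det$ gives
\begin{equation}\label{eq:phiup}
\varphi_\cS\le\sum_{j\in\cS}\psi_j'+c .
\end{equation}
Give decoder $k$ all other inputs, and argue as in \eqref{eq:conv} with $\cS=\{k\}$. The same $\bA(U)$ serves all decoders, because deleting beams does not increase $L(\bu)$. Thus $TR_k\le\E\psi_k(\bQ)+c\log\log\Lambda$ for all $k$, with one distribution of $\bQ$.

\emph{Achievability.} Let $\bu$ be standard Gaussian and write $L=L(\bu)$. We show that
\begin{equation}\label{eq:NJ}
\mb N\preceq\Gamma(\bI+\bJ)\quad\text{for a random }\Gamma\ge1\text{ with }\E\log\Gamma\le c\log(2\lambda M).
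\end{equation}

First, let $\mb p_t$ be the exterior product of the first $t$ rows of $\bB_m$. Then $\nm{\mb p_t}^2=\Delta_{mt}$, and (F1) gives $\nm{\dot{\mb p}_t}\le L^c\nm{\mb p_t}\nm\bd$. The unit vector $\mb p_t/\nm{\mb p_t}$ is the exterior product of the first $t$ rows of $\mb O_m$. Row $t$ of $\mb O_m$ is obtained by contracting it with $\mb p_{t-1}/\nm{\mb p_{t-1}}$. Hence $\nm{\dot{\mb O}_m}\le L^c\nm\bd$. Since $\bF_m^{-1}\dot\bB_m\bxi_m=\bE_m\bze_m+\dot{\mb O}_m\bxi_m$, \eqref{eq:EH} gives
\begin{equation}\label{eq:B}
\nm{\bF_m^{-1}\dot\bB_m\bxi_m}^2\le L^c\,\Xi\,\big(\bJ[\bd]+\nm\bd^2\big),\qquad\Xi=1+\max_m\nm{\bxi_m}^2 .
\end{equation}

Second, call UT $j$ strong on beam $m$ if $r_{jm}\bx_j^H\Sg_m^{-1}\bx_j>T/(T+1)$. These numbers sum to less than $T$, so the number $s$ of strong UTs is at most $\min\{T,|\cK_m|\}$. Suppose that $j$ is not strong, and put $\Sg^-=\Sg_m-r_{jm}\bx_j\bx_j^H$. Then $\det\Sg^-\ge\Delta_{mT}/(T+1)$. Replacing $\bu_j$ by a unit vector $\bd_j$ in $\Delta_{mT}$ and using (F1), we get
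\[
\det\Sg^-\cdot\big(1+r_{jm}(\bA_j\bd_j)^H(\Sg^-)^{-1}\bA_j\bd_j\big)\le L^cD_{mT}\le L^c\Delta_{mT}.
\]
Since $\Sg_m\succeq\Sg^-$, every UT that is not strong satisfies $\nm{\mb z_{jm}}^2\le L^c\nm\bd^2$.

Third, take $s$ of the beams $m'$ that Assumption~\ref{as:res} provides for $m$. For each of them, $\Sg_{m'}\preceq\lambda\Sg_m$, and so
\begin{equation}\label{eq:lin}
\Big\lVert\sum_{j\in\cK_m}\sqrt{r_{jm'}/r_{jm}}\;h_{jm'}\,\mb z_{jm}\Big\rVert^2
=\nm{\bF_m^{-1}\dot\bB_{m'}\bxi_{m'}}^2\le\lambda\nm{\bF_{m'}^{-1}\dot\bB_{m'}\bxi_{m'}}^2 .
\end{equation}
Let $\mb S_m$ be the $s\times s$ matrix of the coefficients of the strong UTs in these $s$ sums. Given $\bu$, its entries are independent Gaussians with variances at least $1/\lambda$. The quantity $\nm{\mb S_m^{-1}}^2$ is the sum of the inverse squared distances of each row from the span of the others. Hence $\Pr\{\nm{\mb S_m^{-1}}^2>x\}\le c\lambda/x$.

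Solve for the $\mb z_{jm}$ of the strong UTs, use \eqref{eq:B}, \eqref{eq:lin} and the bound for the other UTs, and sum over $m$. This gives the matrix inequality in \eqref{eq:NJ} with
\[
\Gamma=M\lambda L^c\,\Xi\,\big(1+\max_m\nm{\mb S_m^{-1}}^2\big).
\]
The bound on $\E\log\Gamma$ follows from \eqref{eq:EL} and a union bound.

By \eqref{eq:NJ}, $\varphi_\cK\ge\sum_j\psi_j'-c\log(2\lambda M)$. With Lemma~\ref{lm:low} and \eqref{eq:phiup}, we obtain
\[
I(\bx_k;\bY)=I(\bX;\bY)-I(\bX_{\cK\setminus\{k\}};\bY|\bx_k)\ge\psi_k-c\log(2\lambda M).
\]
Independent Gaussian codebooks with single-user decoding achieve the rates $I(\bx_k;\bY)/T$ simultaneously. Time sharing completes the proof.

\section{Proof of Theorem~\ref{th:nest}}\label{app:nest}

By Theorem~\ref{th:box}, it suffices to evaluate $\mc G'$. Here and in Appendix~\ref{app:int}, $O(1)$ is uniform in $\rho$ and $\bQ$. For a set $\cB$ of UTs, put
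\[
\Sg_\cB=\bI+\rho\sum_{j\in\cB}\bx_j\bx_j^H,\qquad v(\cB)=\E\log\det\Sg_\cB .
\]
For $\mb N\succeq\mb0$ and standard Gaussian $\mb w$, we use the elementary bound
\begin{equation}\label{eq:elog}
\E\log(1+\mb w^H\mb N\mb w)\ge\log(1+\lambda_{\max}(\mb N))-1 .
\end{equation}
For $k\notin\cB$, Jensen's inequality in $\bx_k$ gives
\begin{equation}\label{eq:chi}
\chi(k,\cB)\triangleq\E\log\det\big(\bI+\rho\bQ_k\Sg_{\cB\cup\{k\}}^{-1}\big)\le\E\log\det(\Sg_\cB+2\rho\bQ_k)-v(\cB\cup\{k\}).
\end{equation}

\emph{Achievability.} Take $\bQ_k=\bI$ for $k\in\cS$ and $\bQ_k=\mb0$ otherwise. Let $W_m$ be the span of the $\bx_j$ with $j\in\cS\cap\cK_m$. The matrix $\Sg_m^{-1}$ dominates the projector onto $W_m^\perp$. By Fatou's lemma, for $k\in\cS$,
\begin{equation}\label{eq:ach}
\liminf_{\rho\to\infty}\frac{\psi_k}{\log\rho}\ge T-\E\dim\bigcap_{m\in\cI_k}W_m .
\end{equation}
Fix $m_0\in\cI_k$. For each $m$, the at most $2\omega\le T$ active inputs present on beam $m$ or beam $m_0$ are almost surely linearly independent. The expansion of a vector of $W_{m_0}\cap W_m$ in the inputs on beam $m_0$ therefore uses only UTs of $\cK_m$. Hence the intersection in \eqref{eq:ach} has dimension $|\cS\cap\cN_k|$, and $d^\cS$ is achievable.

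\emph{Converse.} Fix $\bQ$. Let $\lambda_1(\bQ_j)\ge\cdots\ge\lambda_T(\bQ_j)$ be the eigenvalues of $\bQ_j$, and put
\[
\alpha_{ji}=\frac{\log^+(\rho\lambda_i(\bQ_j)/T)}{\log\rho}\in[0,1],\qquad q_j=\frac1\omega\sum_{i=1}^\omega\alpha_{ji}.
\]
Let $j\notin\cB$ and $|\cB|<\omega$. The span of the top $|\cB|+1$ eigenvectors of $\bQ_j$ contains a unit vector orthogonal to the inputs of $\cB$. By \eqref{eq:elog},
\begin{equation}\label{eq:inc}
v(\cB\cup\{j\})-v(\cB)\ge\alpha_{j,|\cB|+1}\log\rho-O(1).
\end{equation}
Add the UTs of a set in uniformly random order and average. Since $\alpha_{ji}$ is nonincreasing in $i$, this gives
\begin{equation}\label{eq:vq}
v(\cB)\ge q(\cB)\log\rho-O(1)\qquad\text{for }|\cB|\le\omega .
\end{equation}

Now fix $k$, and put $\cB=\cN_k\setminus\{k\}$ and $\beta=\alpha_{k\omega}\le q_k$. All UTs of $\cN_k$ are present on every beam of $\cI_k$, so $\psi_k\le\chi(k,\cB)+O(1)$. We have $\rho\bQ_k\preceq T(\rho^\beta\bI+\bQ')$, where $\bQ'\succeq\mb0$ has the nonzero eigenvalues $\rho^{\alpha_{ki}}$, $i\le\omega$. Therefore
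\[
\log\det(\Sg_\cB+2\rho\bQ_k)\le\log\det(\Sg_\cB+\rho^\beta\bI)+\omega(q_k-\beta)\log\rho+O(1).
\]
Each eigenvalue $x\ge1$ of $\Sg_\cB$ satisfies $\log(1+\rho^\beta/x)\le\log2+\beta\log^+(\rho/x)$, and $\E\log^+(x/\rho)=O(1)$. Hence
\[
\E\log\det(\Sg_\cB+\rho^\beta\bI)-v(\cB)\le\beta\big(T\log\rho-v(\cB)\big)+O(1).
\]
Combine these two bounds with \eqref{eq:chi}, \eqref{eq:inc} and \eqref{eq:vq}, noting that $\alpha_{k,|\cB|+1}\ge\beta$. We obtain
\begin{equation}
\frac{\psi_k}{\log\rho}\le\beta\big(T-1-q(\cB)\big)+\omega(q_k-\beta)+o(1)\le q_k\big(T-1-q(\cB)\big)+o(1),
\end{equation}
where the last step uses $T-1-q(\cB)\ge T-\omega\ge\omega$. Let $\cS$ contain each UT $j$ independently with probability $q_j$. Then the right side equals $T\,\E d_k^\cS+o(1)$, simultaneously for all $k$. This proves the converse.

\section{Proof of Theorem~\ref{th:int}}\label{app:int}

\emph{Achievability.} After division by $1-1/T$, the polytope \eqref{eq:intreg} becomes $\{0\le z_k\le1,\ z(\cK_m)\le T\}$. Interval matrices are totally unimodular \cite{Schrijver03}. Its vertices are thus the indicators of sets $\cS$ with at most $T$ UTs on each beam. Fix such a set and number its UTs consecutively from one. By \eqref{eq:ach}, it suffices to show that $\bigcap_{m\in\cI_k}W_m$ is almost surely a line.

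Consider the open set of inputs that are linearly independent on every beam. On this set the projectors onto the $W_m^\perp$ are rational functions of the inputs. It is therefore enough to find one point of the set at which their sum over $m\in\cI_k$ has rank $T-1$.

Give UT $j$ the color $j\bmod T$, and let $\bx_j$ be the unit vector of that color. The UTs on a beam are consecutive and at most $T$ in number, so their colors are distinct. We show that each color other than that of $k$ is absent from some beam of $\cI_k$. Represent the color by $j$ with $k-T<j<k$.

If $j<1$, take $m=a_k$. Otherwise take $m=\max\{a_k,b_j+1\}$, which lies in $\cI_k$. UT $j$ and all earlier UTs end before $m$. If UT $j+T$ exists, then $a_{j+T}>b_j$, since otherwise $T+1$ UTs would share beam $a_{j+T}$. By \eqref{eq:int}, it follows that $a_{j+T}>m$. So the color is absent from beam $m$, as required.

\emph{Converse.} Let $k\notin\cB$, and let $\nu_1\ge\cdots\ge\nu_T$ be the eigenvalues of $\rho\bQ_k\Sg_\cB^{-1}$. By \eqref{eq:chi} and \eqref{eq:elog},
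\begin{equation}\label{eq:nu}
\chi(k,\cB)\le\E\sum_{i=2}^T\log(1+\nu_i)+O(1).
\end{equation}
Since $\psi_k\le\chi(k,\varnothing)+O(1)$, this gives $d_k\le1-1/T$.

Let $e_j(\Sg)$ be the $j$th elementary symmetric function of the eigenvalues of $\Sg$, and define the potential
\[
\Phi(\cB)=\sum_{j=1}^{T-1}\E\log e_j(\Sg_\cB).
\]
Let $x_1\ge\cdots\ge x_T$ be the eigenvalues of $\Sg_\cB$. In its eigenbasis,
\[
\frac{e_j(\Sg_\cB+\mb z\mb z^H)}{e_j(\Sg_\cB)}=1+\sum_l|z_l|^2\,\frac{e_{j-1}\big((x_i)_{i\ne l}\big)}{e_j(\Sg_\cB)}\ge1+2^{-T}\sum_l\frac{|z_l|^2}{\max\{x_l,x_j\}}.
\]
The inequality keeps the largest term of the numerator and uses $e_j(\Sg_\cB)\le2^Tx_1\cdots x_j$. The matrix $\operatorname{diag}\{1/\max(x_l,x_j)\}$ differs from $\Sg_\cB^{-1}$ by a matrix of rank at most $T-j$. By Weyl's inequality, its product with $\rho\bQ_k$ has largest eigenvalue at least $\nu_{T-j+1}$. Take $\mb z=\sqrt\rho\,\bx_k$, apply \eqref{eq:elog}, and sum over $j$. With \eqref{eq:nu}, this yields
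\begin{equation}\label{eq:pot}
\chi(k,\cB)\le\Phi(\cB\cup\{k\})-\Phi(\cB)+O(1).
\end{equation}

Fix a beam $m$. For $k\in\cK_m$, let $\cB_k^-$ and $\cB_k^+$ be the sets of UTs in $\cK_m$ with smaller and larger indices than $k$. By \eqref{eq:int}, a beam $m'\le m$ of $\cI_k$ carries all of $\cB_k^-$, and a beam $m'\ge m$ of $\cI_k$ carries all of $\cB_k^+$. For positive semidefinite matrices, $\det(\bI+\mb N+\mb N')\le\det(\bI+\mb N)\det(\bI+\mb N')$. Therefore
\[
\psi_k\le\chi(k,\cB_k^-)+\chi(k,\cB_k^+)+O(1).
\]
Sum over $k\in\cK_m$. By \eqref{eq:pot}, both sums telescope, and
\[
\sum_{k\in\cK_m}\psi_k\le2\Phi(\cK_m)+O(1)\le2\sum_{j=1}^{T-1}j\log\rho+O(1)=T(T-1)\log\rho+O(1).
\]
By Theorem~\ref{th:box}, $\sum_{k\in\cK_m}d_k\le T-1$. This completes the proof.

\end{document}
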